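# Meromorphic functions determined by the zeros of their derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a meromorphic function in the plane is determined up to a constant factor by its zeros and those of its first four derivatives, apart from five explicit families. No assumption is made on poles or growth, and the number four is best possible. An application is given to strictly non-real meromorphic functions.

## 1. Introduction

Two meromorphic functions in the plane will be said to *share zeros* if they have the same zeros with the same multiplicities (the zero function shares zeros only with itself). Hinkkanen [1, Problem 2.65] asked whether an entire or meromorphic function is determined, up to a constant factor and some explicit exceptions, by its zeros and those of its first few derivatives. For functions which also have the same poles, Köhler [7] showed that six derivatives suffice, and there are results for two derivatives under growth restrictions [7, 12, 14]. The following theorem is due to Frank, Hua and Vaillancourt.

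**Theorem 1.1 ([2]).** *Let $f$ and $g$ be non-constant meromorphic functions in the plane having the same poles, with the same multiplicities, and let $f^{(j)}$ and $g^{(j)}$ share zeros for $j=0,\dots,4$. Then either $f/g$ is constant or, up to constant factors, $(f,g)$ is one of*
$$
(e^{az},e^{bz}),\qquad (e^{az+b}-1,\ 1-e^{-az-b}),\qquad \Big(\frac1{e^\gamma-1},\ \frac1{1-e^{-\gamma}}\Big),
$$
*where $a,b\in\mathbb C$ and $\gamma$ is entire.*

Pairs with different poles arise naturally in the study of real zeros. Write $\widetilde f(z)=\overline{f(\bar z)}$, and call $f$ strictly non-real if $\widetilde f/f$ is non-constant. If $f^{(j)}$ has only real zeros then it shares zeros with $\widetilde f^{(j)}$, but the poles need not agree. Hellerstein, Shen and Williamson [4] found all strictly non-real $f$ with only real poles such that $f$, $f'$ and $f''$ have only real zeros. For arbitrary poles, Hinkkanen (see [5]) treated the case in which every derivative has only real zeros. Langley [10, Theorem 1.3] then determined the strictly non-real $f$ for which $f,\dots,f^{(9)}$ have only real zeros. His proof exploits the location of the zeros by means of the Tsuji characteristic and normal families.

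The main result of this paper shows that neither common poles nor real zeros are required.

**Theorem 1.2.** *Let $f$ and $g$ be non-constant meromorphic functions in the plane such that $f^{(j)}$ and $g^{(j)}$ share zeros for $j=0,\dots,4$. Then either $f/g$ is constant, or one of the following holds after multiplying $f$ and $g$ by constants and making the same affine change of variable in both:*

*(i) each of $f,g$ has the form $e^{az}$ with $a\ne0$, or $(z-a)^{-m}$ with $m\in\mathbb N$;*

*(ii) $f=z/(z-a)$ and $g=z/(z-b)$, with $ab\neq0$;*

*(iii) each of $f,g$ is $ze^z$, or $z(z-m+1)^{-m}$ for some integer $m\ge2$;*

*(iv) $f=e^z-1$ and $g=1-e^{-z}$;*

*(v) $f=1/(e^\gamma-1)$ and $g=1/(1-e^{-\gamma})=f+1$, with $\gamma$ entire and non-constant.*

*In every case $f^{(j)}$ and $g^{(j)}$ share zeros for all $j\ge0$.*

The last assertion is easily checked: in (iii), for instance, the $j$th derivative has a simple zero at $-j$ and no others. Theorem 1.2 contains Theorem 1.1, which is not used in the proof.

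Three derivatives are not enough, even for rational functions. The first three derivatives of each of the zero-free functions
$$
e^{-z^2/2},\qquad (z^2+2m+1)^{-m}\quad(m\in\mathbb N)
$$
share zeros with $z$, $z^2-1$ and $z^3-3z$ respectively.

Taking $g=\widetilde f$ lowers the number of derivatives in Langley's theorem from nine to four, and allows the zeros to be merely symmetric.

**Theorem 1.3.** *Let $f$ be a strictly non-real meromorphic function in the plane such that, for $j=0,\dots,4$, the zeros of $f^{(j)}$, counted with multiplicity, are symmetric about the real axis. Then $f$ is a constant multiple of one of*
$$
e^{az},\qquad (z-a)^{-m},\qquad \frac{z-b}{z-a},\qquad e^{i(bz+d)}-1,\qquad \frac1{e^{i\phi(z)}-1},
$$
*where $a\in\mathbb C\setminus\mathbb R$, $b,d\in\mathbb R$, $m\in\mathbb N$ and $\phi$ is a real entire function. If all these zeros are real then the last form does not occur.*

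The proof of Theorem 1.2 starts from three auxiliary functions $K_0,K_1,K_2$, which are entire and zero-free wherever the poles of $f$ and $g$ may lie. These functions, the first integral available when one of them is constant, and a residue argument at simple critical points are taken from [10, Lemmas 3.2 and 3.3].

The rest of the method is mainly differential algebra. Section 4 shows that $f'/f$ and $g'/g$ are algebraic over the differential field generated by $z$ and the $K_j$. Section 5 then treats them as functions on an algebraic curve, and compares their behaviour at the places where the $K_j$ degenerate.

## 2. Preliminaries

The notation of Nevanlinna theory is as in [3]. By the second fundamental theorem, a non-constant zero-free entire function has infinitely many simple $1$-points.

**Theorem 2.1 ([9]).** *If $f$ is meromorphic in the plane and $f$ and $f''$ have finitely many zeros, then $f'/f$ is rational.*

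Let $\Omega$ be an algebraic closure of the field of meromorphic functions in the plane. Its elements are algebroid functions. Differentiation extends uniquely to $\Omega$, and the constants are the complex numbers.

A *base field* will mean an algebraically closed subfield of $\Omega$ which contains $\mathbb C(z)$ and is closed under differentiation. The smallest base field containing $a_1,\dots,a_n$ is denoted by $[a_1,\dots,a_n]$. If the $a_j$ are meromorphic then each $y$ in this field satisfies, outside a set of finite measure,
$$
T(r,y)=O\Big(\sum T(r,a_j)+\log r\Big). \tag{2.1}
$$
Together with the lemma of the logarithmic derivative, this gives the following.

**Lemma 2.1.** *If $w_1,\dots,w_n$ are zero-free entire functions, not all constant, then they do not all belong to $[w_1'/w_1,\dots,w_n'/w_n]$.*

For $a,b$ in a base field $\mathcal E$, write $a\equiv b$ if $a-b=y'/y$ for some non-zero $y\in\mathcal E$. The congruence classes form a vector space over $\mathbb Q$. If $w'/w\in\mathcal E$, then $w\in\mathcal E$ if and only if $w'/w\equiv0$. More generally, by Kolchin's theorem [8], elements of $\Omega$ whose logarithmic derivatives lie in $\mathcal E$ and have linearly independent classes are algebraically independent over $\mathcal E$.

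A *curve* over $\mathcal E$ will mean a subfield $\mathcal F$ of $\Omega$, closed under differentiation, which is finitely generated and of transcendence degree $1$ over $\mathcal E$. A finite extension of a curve is a curve. At a place of $\mathcal F$ over $\mathcal E$, the valuation is denoted by $\nu$ and the value of $y$ by $\bar y\in\mathcal E\cup\{\infty\}$; from now on a bar does not denote conjugation. Every $y\in\mathcal F\setminus\mathcal E$ has a zero and a pole among these places.

The next lemma is a form of a standard dichotomy in differential algebra (cf. [11]).

**Lemma 2.2.** *Each place of a curve $\mathcal F$ over $\mathcal E$ is of one of the following two kinds.*

*(a) An **invariant** place. Here $y'/y$ is finite for every $y\ne0$, and $\overline{y'}=(\bar y)'$ whenever $y$ is finite. Moreover, there exists $\tau\in\mathcal E$ with $\overline{y'/y}\equiv\nu(y)\tau$ for all $y\neq0$.*

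*(b) A **transverse** place. Here $\mathcal F$ embeds in the field of formal Puiseux series in a variable $x$, with coefficients in $\mathcal E$. Differentiation becomes $\partial/\partial x$, each $a\in\mathcal E$ becomes $\sum a^{(n)}x^n/n!$, the valuation is proportional to the order in $x$, and $\bar y$ is the value at $x=0$.*

*Proof.* Let $t$ be a local parameter, and extend differentiation continuously to the completion $\mathcal E((t))$. If $t'/t$ is finite then (a) holds.

Otherwise $t'$ has order $1-e$ in $t$, with $e\ge1$. For $n\ge1$ and $0\neq b\in\mathcal E$ the derivative of $bt^n$ then has order $n-e$, so $x'=1$ can be solved term by term with $x$ of order $e$. The map $a\mapsto\widehat a=\sum a^{(n)}(-x)^n/n!$ is a field homomorphism with $(\widehat a)'=0$, and $\widehat a$ has value $a$. Hence the completion is $\widehat{\mathcal E}((x^{1/e}))$, and $a=\sum\widehat{a^{(n)}}x^n/n!$. This gives (b). $\Box$

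At a transverse place the symbols $O$, $o$, $\sim$ and $\to$ refer to these formal expansions. If $y$ has order $s$ then $xy'/y\to s$, and no derivative has a term in $x^{-1}$.

In particular, if $w'/w=\omega\in\mathcal E$, then at a transverse place $w$ is a power series $\bar w(1+\omega x+\cdots)$ with $\bar w\ne0$. If instead $\bar w\neq0,\infty$ at an invariant place, then $\omega\equiv0$. Therefore:
$$
\text{if } w'/w\in\mathcal E \text{ and } w\in\mathcal F\setminus\mathcal E, \text{ the invariant places are exactly the zeros and poles of } w. \tag{2.2}
$$

Write $c(y)=(y+1)/(2(y-1))$.

**Lemma 2.3.** *Let $w_1,w_2\neq1$ have logarithmic derivatives in a base field $\mathcal E$, with $w_1\notin\mathcal E$. Suppose that $Ac(w_1)+Bc(w_2)\in\mathcal E$, where $A,B\in\mathcal E$ and $A\ne0$. Then either $w_2=w_1$ and $B=-A$, or $w_2=1/w_1$ and $B=A$.*

*Proof.* Evidently $B\neq0$, and $w_2$ is the image of $w_1$ under a Möbius transformation over $\mathcal E$ which fixes $1$. By (2.2), this transformation preserves $\{0,\infty\}$. $\Box$

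## 3. Intermediate steps for Theorem 1.2: the basic equations

Throughout Sections 3 to 6, let $f,g$ satisfy the hypotheses of Theorem 1.2, with $f/g$ non-constant. Neither $f^{(4)}$ nor $g^{(4)}$ is the zero function, since otherwise $f$ and $g$ would be polynomials sharing zeros.

Suppose that $g^{(j)}=Cf^{(j)}$ for some constant $C$ and some $j\le4$, and take the least such $j$. Then $g^{(j-1)}=Cf^{(j-1)}+a$ with $0\ne a\in\mathbb C$. Thus $Cf^{(j-1)}$ omits $0$ and $-a$, and so equals $a/(e^\gamma-1)$ with $\gamma$ entire and non-constant. This function has simple poles, so $j=1$ and (v) holds. Assume henceforth that there is no such $j$.

Set
$$
L_j=\frac{f^{(j+1)}}{f^{(j)}},\qquad M_j=\frac{g^{(j+1)}}{g^{(j)}},\qquad D_j=M_j-L_j\neq0\qquad(0\le j\le4),
$$
$$
h_j=\frac1{L_j},\qquad k_j=\frac1{M_j},\qquad \rho_j=\frac{M_j}{L_j},\qquad c_j=c(\rho_j)\qquad(0\le j\le3),
$$
$$
u_j=1-h_j'=\frac{L_{j+1}}{L_j},\qquad v_j=1-k_j'=\frac{M_{j+1}}{M_j},\qquad K_j=\frac{u_j}{v_j}=\frac{\rho_j}{\rho_{j+1}}\qquad(0\le j\le2).
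$$
The function $u_j=f^{(j)}f^{(j+2)}/(f^{(j+1)})^2$ is finite and non-zero at every pole of $f$, and likewise for $v_j$ and $g$. Hence $K_0,K_1,K_2$ are zero-free entire functions, and the $\kappa_j=K_j'/K_j$ are entire. Put
$$
\mathcal S=[\kappa_0,\kappa_1,\kappa_2],\qquad \mathcal K=[K_0,K_1,K_2].
$$

Logarithmic differentiation gives
$$
L_j'=L_j(L_{j+1}-L_j),\qquad M_j'=M_j(M_{j+1}-M_j), \tag{3.1}
$$
$$
\rho_j'/\rho_j=D_{j+1}-D_j,\qquad D_{j+2}-2D_{j+1}+D_j=-\kappa_j. \tag{3.2}
$$
Since $D_j=(\rho_j-1)L_j$ and $c_jD_j=(L_j+M_j)/2$, it follows that
$$
D_j'=D_j\big(c_{j+1}D_{j+1}+c_j(D_{j+1}-2D_j)\big)\qquad(0\le j\le2). \tag{3.3}
$$
Thus the field $\mathcal S(K_0,K_1,K_2,\rho_0,D_0,D_1)$ is closed under differentiation and contains all the $L_j$ and $M_j$. Also, a differential field which contains $K_0,K_1,K_2$ and one pair $L_j,M_j$ with $j\le3$ contains every such pair.

For $j\in\{0,1\}$, differentiating $h_j=u_jh_{j+1}$ gives
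$$
u_ju_{j+1}=2u_j-1+h_ju_j'/u_j, \tag{3.4}
$$
and similarly for $g$. With $J=K_jK_{j+1}$ and $y=h_j-Jk_j$, this yields the first of the following equations; the second is obtained by differentiating $y$:
$$
\begin{aligned}
y\,u_j'/u_j&=2(K_{j+1}-1)u_j+1-J-J\kappa_jk_j,\\
y'&=(K_{j+1}-1)u_j+1-J-J(\kappa_j+\kappa_{j+1})k_j.
\end{aligned}\tag{3.5}
$$

Finally, suppose that $K_j$ is constant. Then $\ell_j=h_j-K_jk_j$ is a polynomial with $\ell_j'=1-K_j$. It is not the zero polynomial, because $D_j\ne0$, and
$$
L_j=\frac{1-K_j/\rho_j}{\ell_j},\qquad M_j=\frac{\rho_j-K_j}{\ell_j}. \tag{3.6}
$$

**Lemma 3.1.** *If $K_j$ and $K_{j+1}$ are constant then $h_j$ and $k_j$ are rational. If $K_0$ and at least one of $K_1,K_2$ are constant, then (i), (ii) or (iii) of Theorem 1.2 holds.*

*Proof.* In the first case $\ell_{j+1}u_j=h_j-K_{j+1}(h_j-\ell_j)$, that is,
$$(\ell_{j+1}h_j)'=\ell_{j+1}-K_{j+1}\ell_j.$$
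So $h_j$ is rational, and so is $k_j$.

If $K_j$ is constant then every zero of $f^{(j)}$ is a zero of $\ell_j$. A multiple zero would force $K_j=1$, and so $\ell_j=0$. Hence $f^{(j)}$ has at most one zero, counting multiplicity.

Under the second hypothesis it now follows, from the first part or from Theorem 2.1, that $h_0$ and $k_0$ are rational. So all three $K_j$ are constant, and each of $f,f',f''$ has at most one zero. Write $f=Re^Q$, where $Q$ is a polynomial and $R$ is rational with $t$ distinct poles.

If $d=\deg Q\ge1$, then each differentiation adds $t+d-1$ zeros, so $t=0$ and $d=1$. If $f$ is rational then it is not a polynomial, because $f^{(4)}\neq0$. Thus either $f$ is a Möbius transformation or $f(\infty)=0$. In the latter case each differentiation adds $t-1$ zeros, so $t=1$.

The same applies to $g$. This gives (i) if $f$ has no zero, and (ii) if $f$ has a zero but $f'$ has none. If both have a zero, moving these zeros to $0$ and $-1$ gives (iii). $\Box$

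It may therefore be assumed from now on that
$$
\text{if } K_0 \text{ is constant then } K_1 \text{ and } K_2 \text{ are both non-constant.} \tag{3.7}
$$
In particular, by Lemma 2.1, the $K_j$ do not all lie in $\mathcal S$.

**Lemma 3.2.** *Let the $L_j$ and $M_j$ all lie in a curve over a base field $\mathcal E\supseteq\mathcal S$. Let $j\in\{0,1\}$, and suppose that $u_j$ has a pole at a transverse place, with leading term in $x^{-\mu-1}$. Then $\mu\ne0$, and either $\overline{K_{j+1}}=1$, or $\mu=1$ and $\kappa_j=0$. If $\mu>0$ then*
$$
2\kappa_j+(\mu-1)^2\kappa_{j+1}=0. \tag{3.8}
$$
*Every transverse zero of $L_j$ or $M_j$ is such a pole, with $\mu$ a positive rational number.*

*Proof.* The last assertion follows from $1-h_j'=u_j=K_j(1-k_j')$. Neither $u_j$ nor $v_j$ has a term in $x^{-1}$, so $\mu\ne0$.

If $\mu=1$ and $v_j\sim bx^{-2}$, then the coefficient of $x^{-1}$ in $K_jv_j$ is $b\overline{K_j}\kappa_j$. Thus $\kappa_j=0$, and all the assertions hold.

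Let $\mu\ne1$, and note that $k_j=o(u_j)$. If $\overline{K_{j+1}}\ne1$, then (3.5) shows that $y$ has order $-\mu$ and $yu_j'/u_j\sim2y'$. This gives $\mu+1=2\mu$, which is false. So $K_{j+1}=1+\kappa_{j+1}x+O(x^2)$.

If $\mu>0$ then $k_j\to\infty$ and $xu_j\sim\mu Jk_j$. The two equations (3.5) now show that $y=(b+o(1))xJk_j$, where
$$
-(\mu+1)b=2\mu\kappa_{j+1}-\kappa_j,\qquad (1-\mu)b=(\mu-1)\kappa_{j+1}-\kappa_j .
$$
Eliminating $b$ gives (3.8). $\Box$

**Lemma 3.3.** *Let $j\in\{0,1\}$, let $K_j$ be constant, and let $K_{j+1}$ be a non-constant element of a base field $\mathcal E$. If $h_j$ lies in a curve over $\mathcal E$ then $h_j,k_j\in\mathcal E$.*

*Proof.* Write $u=u_j$, $\ell=\ell_j$ and
$$
\sigma=\frac{K_{j+1}}{K_{j+1}-1},\qquad Y=h_j-\sigma\ell,\qquad \alpha=1-(\sigma\ell)',\qquad \beta=1-\sigma\ell'.
$$
Then $y=(1-K_{j+1})Y$ in (3.5), and
$$
Y'=\alpha-u,\qquad Yu'/u=\beta-2u. \tag{3.9}
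$$
Since $\sigma$ has infinitely many simple poles in the plane, $\alpha$ has double poles at which $\beta$ has at most simple poles. Also $\beta\ne0$. Hence $\alpha/\beta$ is non-constant. Assume that $Y\notin\mathcal E$, so that $\mathcal E(Y,u)$ is a curve.

Consider a zero of $Y$. It is transverse, since otherwise (3.9) gives $\alpha=\bar u=\beta/2$. If $Y$ has order $s<1$, then (3.9) gives $s-1=2s$, which is impossible. So $u$ is finite. If $u$ has order $s>0$ then $s\alpha=\beta$, which is also impossible. Therefore $\bar u=\beta/2$ and $Y\sim(\alpha-\beta/2)x$.

Now substitute $Y=\int_0^x(\alpha-u)\,dx$ in $Yu'=u(\beta-2u)$, and compare terms in $x^s$, where $s>0$. The coefficient of $x^s$ in $u$ occurs with the non-zero factor $s(\alpha-\beta/2)+\beta$, and so is determined by the earlier coefficients. Thus the expansions of $Y$ and $u$ are unique and contain only integer powers. Consequently $Y$ has exactly one zero, this zero is simple, and $\mathcal E(Y,u)=\mathcal E(Y)$.

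Next, $u$ is finite wherever $Y$ is finite and non-zero. At an invariant place this follows from the first equation of (3.9). At a transverse pole of $u$, the order of $u=\alpha-Y'$ would exceed $-1$, whereas $Yu'/u$ would have order $-1$.

Hence $u$ is a polynomial in $Y$. Comparison of leading terms in (3.9) shows that its degree is at most $2$. Substituting $u=aY^2+bY+\beta/2$, with $a,b\in\mathcal E$, gives
$$
a'=-ab,\qquad b'+b^2=-2a\alpha,\qquad \beta'+b(2\alpha+\beta)=0.
$$
In particular $b$ and $a$ are meromorphic in the plane.

If $a\ne0$ then $(1/a)''=-2\alpha$. So $(1/a)'-2\sigma\ell$ is a polynomial, and the derivative $(1/a)'$ has simple poles, which is impossible.

Thus $a=0$, and $b$ is $0$ or $1/(z-z_0)$. At the simple poles of $\sigma$ the third equation forces $\ell'+2b\ell=0$, and this must then hold identically. Hence $b=\ell'=0$ and $u=1/2$. By (3.4) this gives $u_{j+1}=0$, a contradiction. $\Box$

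**Lemma 3.4.** *Suppose that a differential subring of $\Omega$, containing $\mathcal S$ and the $L_j,M_j$, has a differential homomorphism $y\mapsto\bar y$ into a field, which fixes $\mathcal S$ and sends $L_2$ and $M_2$ to $0$. Then $\kappa_0=0$.*

*Proof.* Let $C$ be the field of constants of the image field. Integrating (3.1) shows that each of $\bar L_1,\bar L_0,\bar M_1,\bar M_0$ is the logarithmic derivative of a non-zero polynomial in $C[z]$. So $\kappa_0=2\bar D_1-\bar D_0$ is an element of $C(z)$ vanishing at infinity.

Linear dependence over constants is decided by a Wronskian, so the resulting dependence among the $z^n$ and $z^n\kappa_0$ also holds over $\mathbb C$. Thus the entire function $\kappa_0$ is a polynomial, and must be $0$. $\Box$

## 4. Intermediate steps for Theorem 1.2: algebraicity

**Proposition 4.1.** *All the $L_j$ and $M_j$ belong to $\mathcal K$.*

Assume throughout this section that this is false, and put $\mathcal F=\mathcal K(\rho_0,D_0,D_1)$. No pair $L_j,M_j$ with $j\le3$ lies in $\mathcal K$. Hence, by Lemma 3.1 and (3.7), at most one $K_j$ is constant. Congruences in this section refer to the field $\mathcal S$.

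**Lemma 4.1.** *The field $\mathcal F$ is a curve over $\mathcal K$, and $\kappa_0\kappa_1\ne0$.*

*Proof.* Suppose that the transcendence degree exceeds $1$. Then $\rho_0\notin\mathcal K$, by (3.2). The ring $\mathcal R=\mathcal K(\rho_0)[D_0,D_1]$ is closed under differentiation and contains all the $L_j,M_j$.

Substitute (3.3) in $D_2'-2D_1'+D_0'=-\kappa_0'$, and use (3.2). The result is a quadratic relation over $\mathcal K(\rho_0)$. When it is written in terms of $D_0$ and $D_1$, the coefficient of $D_1^2$ is $6(c_3-c_2)$. In terms of $D_2$ and $D_1$, this coefficient is $6(c_1-c_0)$.

If $K_0$ is constant then $D_0\in\mathcal K(\rho_0)$, by (3.6), and $c_3\ne c_2$. Thus $\mathcal F$ is algebraic over $\mathcal K(\rho_0)$, a contradiction.

So $\kappa_0\neq0$ and $c_1\ne c_0$. Therefore $\mathcal R$ is integral over $\mathcal K(\rho_0)[D_2]$, which must be a polynomial ring. Hence the ideal $D_2\mathcal R$ is proper, and by (3.3) it is closed under differentiation. In characteristic zero such an ideal lies in a differential prime ideal [6, Chapter I]. Passing to the quotient contradicts Lemma 3.4.

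Thus $\mathcal F$ is a curve, and $\kappa_0\kappa_1\ne0$ by Lemma 3.3. $\Box$

By Lemma 3.4, $L_2$ and $M_2$ have no common zero at an invariant place of $\mathcal F$. Note also that all the differences $L_{j+1}-L_j$ and $M_{j+1}-M_j$ are finite at an invariant place. Hence at an invariant pole of $u_j$ one has $\bar L_j=\bar M_j=0$, and all of $L_0,M_0,\dots,L_4,M_4$ are finite. Similarly $\bar L_{j+1}=\bar M_{j+1}=0$ at an invariant zero of $u_j$.

**Lemma 4.2.** *All poles of $u_0$ and $u_1$ are invariant, all zeros of $u_1$ are transverse, and $u_1\notin\mathcal K$.*

*Proof.* The assertion about zeros follows from the preceding remarks. Since $\overline{K_j}=K_j$ at every place, Lemma 3.2 excludes transverse poles of $u_0$. It allows a transverse pole of $u_1$ only if $K_2=1$ and $\mu<0$. But then $h_1$ and $k_1$ are finite, and so is $u_1=(h_1-K_1k_1)/\ell_2$.

Suppose that $u_1\in\mathcal K$, so that $v_1\in\mathcal K$ also. By (3.4),
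$$
h_1u_1'/u_1-K_1K_2k_1v_1'/v_1\in\mathcal K .
$$
If $u_1'=0$ then $h_1$ is a polynomial and $v_1'\ne0$, so $h_1,k_1\in\mathcal K$, which is false. Similarly $v_1'\ne0$. Thus $h_1$ and $k_1$ have a common pole, which is invariant because $h_1'\in\mathcal K$. There $L_2=u_1/h_1$ and $M_2=v_1/k_1$ both vanish, a contradiction. $\Box$

**Lemma 4.3.** *One of the following holds:*

*(A) $K_0K_1\in\mathcal S$;*

*(B) $\kappa_1=-2\kappa_0=-2\kappa_2$, and $K_0K_1K_2$ is a constant other than $1$.*

*Proof.* Assume that (A) fails, so that $\kappa_0+\kappa_1\not\equiv0$. At a pole of $u_1$ one has $\bar L_1=\bar M_1=0$. By (3.1), $\bar D_0=-R'/R$ for some rational function $R$. Hence
$$
\bar D_2=R'/R-\kappa_0,\qquad \bar D_3=2\bar D_2-\kappa_1
$$
lie in $\mathcal S$. Here $\bar D_2\ne0$, because $\kappa_0$ is entire and non-zero, and so $\bar\rho_2\ne1$. The $\rho_j$ all have the same valuation. If this is $0$, then $\bar\rho_0$ is a constant multiple of $R$, by (3.2).

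Suppose that $\bar\rho_3\ne1$. Then (3.3) gives
$$
\bar D_2'/\bar D_2=\bar c_3\bar D_3-\bar c_2\kappa_1 .
$$
If the $\bar\rho_j$ are $0$ or $\infty$, the right side is $\pm(\bar D_2-\kappa_1)$, so that $\kappa_0+\kappa_1\equiv0$. Otherwise $\bar\rho_2=\bar\rho_0/(K_0K_1)\notin\mathcal S$, and Lemma 2.3 gives $\bar D_3=\pm\kappa_1$. Since $\bar D_2\neq0$, this means that $\bar D_2=\kappa_1$, and again $\kappa_0+\kappa_1\equiv0$.

Hence $\bar\rho_3=1$ and $\bar D_3=0$. So $K_0K_1K_2=\bar\rho_0$ is rational, and therefore constant. It follows that $R'=0$ and $\kappa_1=-2\kappa_0=-2\kappa_2$.

It remains to exclude $K_0K_1K_2=1$. In that case $\rho_3=\rho_0$ and, by (3.2), $3D_1=D_3+2D_0$. Thus
$$
3D_1=(\rho_0-1)W,\qquad W=L_3+2L_0,\qquad \frac{\rho_0'}{\rho_0-1}=\frac{\rho_0(L_3-L_0)}3 .
$$
At the chosen place $\bar\rho_1=1/K_0$ and $\bar\rho_2=K_2$, while $\bar L_0$ is rational and
$$
\bar L_2=-\frac{\kappa_2}{K_2-1},\qquad \bar L_3=\bar L_2+\frac{\bar L_2'}{\bar L_2}.
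$$
These values are meromorphic functions in the plane. At a simple $1$-point of $K_2$ of large modulus, $\bar L_3$ and $\bar W$ have simple poles with residue $-2$; in particular $\bar W\neq0$. Computing $D_1'/D_1$ in two ways gives
$$
-\kappa_0(\bar c_1+\bar c_2)=\frac{\bar W'}{\bar W}+\frac{\bar L_3-\bar L_0}3 .
$$
At such a point the left side has residue $-1$ or $0$, and the right side has residue $-5/3$. This is a contradiction. $\Box$

**Lemma 4.4.** *The function $K_2$ is constant.*

*Proof.* Assume that $\kappa_2\ne0$. Take a zero of $u_1$, which is transverse, and let $\mu>0$ be its order in $x$. Then $h_1',k_1'\to1$, so $h_1$ and $k_1$ are finite. Apply (3.5) with $j=1$ and $J=K_1K_2$. It gives $y=(b+o(1))x$, where
$$
\mu b=1-J-J\kappa_1\bar k_1,\qquad b=1-J-J(\kappa_1+\kappa_2)\bar k_1. \tag{4.1}
$$
In particular $\bar h_1=J\bar k_1$.

Suppose that $\bar h_1=\bar k_1=0$. By Lemma 4.2, $u_0$ is finite, and (3.4) reads $h_1u_0'+(2-u_1)u_0=1$. So $\bar u_0=1/2$, and likewise $\bar v_0=1/2$. This gives $K_0=1$, which is false.

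Hence $(\mu-1)b=J\kappa_2\bar k_1\ne0$. Thus $\mu\ne1$. Also $J\ne1$, since otherwise $\kappa_1+\kappa_2=0$ and $b=0$. With $s=\mu/(\mu-1)$, it follows from (4.1) that
$$
d:=\bar D_1=\frac{J-1}{J\bar k_1}=-\kappa_1-s\kappa_2\ne0 .
$$
Furthermore,
$$
\bar D_2=0,\qquad \bar D_0=2d-\kappa_0,\qquad \bar\rho_0=K_0J,\qquad\bar\rho_1=J,\qquad\bar\rho_2=K_2 .
$$
Define elements of $\mathcal S$ by
$$
A=d(6d-\kappa_0),\qquad B=(2d-\kappa_0)(2\kappa_0-3d).
$$

Suppose that $K_0J=1$. Then $\rho_0-1=O(x)$, by (3.2). Multiplying (3.3), with $j=0$, by $\rho_0-1$ gives $B=0$. But case (A) must hold, so $\kappa_2\equiv0$ and $d\equiv\kappa_0\not\equiv0$. This makes both factors of $B$ non-zero.

Therefore none of $\bar\rho_0,\bar\rho_1,\bar\rho_2$ equals $1$. Equations (3.2) and (3.3) then express $\rho_0',D_0',D_1'$ as power series in $x$, $\rho_0-\bar\rho_0$, $D_0-\bar D_0$ and $D_1-\bar D_1$. Consideration of a least non-integer exponent shows that $\rho_0,D_0,D_1$ contain only integer powers of $x$. So does $D_2$, which has order $\mu$. Thus $\mu$ is an integer with $\mu\ge2$, so that $s>1$ and $D_2'\to0$. Now $D_2'-2D_1'+D_0'=-\kappa_0'$ becomes
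$$
Ac(J)+Bc(K_0J)=-\kappa_0'. \tag{4.2}
$$

In case (B) of Lemma 4.3, $K_0J$ is constant, while $J\notin\mathcal S$ by Lemma 2.1. So $A=0$. Since $d=(2-s)\kappa_0\neq0$, this gives $s=11/6$ and $\mu=11/5$, a contradiction.

In case (A), $d\equiv\kappa_0-s\kappa_2$, and $\kappa_0,\kappa_2$ are not both congruent to $0$. There are three possibilities.

If $K_0J\in\mathcal S$, then $\kappa_2\equiv0$ and $J\notin\mathcal S$. So $A=0$ by (4.2), which gives $5\kappa_0\equiv0$, a contradiction.

If $J\in\mathcal S$, then $\kappa_2\equiv\kappa_0\not\equiv0$ and $K_0J\notin\mathcal S$. So $B=0$, and $1-s$ is $1/2$ or $2/3$, contradicting $s>1$.

Suppose finally that neither $J$ nor $K_0J$ is in $\mathcal S$. Since $A$ and $B$ are not both $0$, and $K_0\ne1$, Lemma 2.3 gives $K_0J^2=1$ and $A=B$. Hence
$$
\kappa_0+2\kappa_1+2\kappa_2=0,\qquad d=\kappa_0/2+(1-s)\kappa_2,\qquad 6d^2-4d\kappa_0+\kappa_0^2=0 .
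$$
So $d/\kappa_0$, $\kappa_2/\kappa_0$ and $\kappa_1/\kappa_0$ are non-real constants. Thus $K_0K_1$ is non-constant and $\mathcal S=[\kappa_0+\kappa_1]$, and (A) contradicts Lemma 2.1. $\Box$

*Proof of Proposition 4.1.* By Lemmas 4.3 and 4.4, $K_2$ is constant and $K_0K_1\in\mathcal S$. Hence neither $K_0$ nor $K_1$ lies in $\mathcal S$. With $\ell=\ell_2$, equations (3.2) and (3.6) give
$$
2D_1-D_0=\kappa_0+\frac{\rho_2-1-K_2+K_2/\rho_2}{\ell}=\Psi(\rho_0), \tag{4.3}
$$
where $\Psi$ is a non-zero Laurent polynomial with coefficients in $\mathcal S$.

Take a pole of $u_0$ if $u_0\notin\mathcal K$, and a pole of $u_1$ otherwise. This place is invariant, $\bar L_0=\bar M_0=0$, and $1/u_0$ and all the $L_j,M_j$ are finite. By (3.6), the $\bar\rho_j$ are finite and non-zero.

*Case 1: $\bar D_1\ne0$.* Then $\bar\rho_1\neq1$. Put $t=\bar\rho_2$. By (4.3) and (3.2),
$$
2\ell t\bar D_1=K_2+(\ell\kappa_0-1-K_2)t+t^2,\qquad t'/t=\bar D_1-\kappa_0-\kappa_1. \tag{4.4}
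$$
Adding the second equation to the formula for $\bar D_1'/\bar D_1$ given by (3.3) and (3.6) yields
$$
\frac{(t\bar D_1)'}{t\bar D_1}=\frac{t-K_2}{\ell}-\frac{\kappa_0}2-\kappa_1-\kappa_0\,c(K_1t). \tag{4.5}
$$
Therefore $K_1\in\mathcal S(t)$, so that $t\notin\mathcal S$ and $\mathcal S(t)$ is a curve over $\mathcal S$.

At the place $t=0$ of this curve, $t'$ has the value $K_2/(2\ell)$. So the place is transverse, $K_1$ is finite there, and $c(K_1t)$ has the value $-1/2$. Evaluating (4.5) by means of (4.4) gives
$$
\frac{\ell\kappa_0-1-K_2}{2\ell}-\frac{\ell'}{\ell}=-\frac{K_2}{\ell}-\kappa_1,
$$
that is, $\kappa_0+2\kappa_1=3\ell'/\ell\equiv0$. Since $\kappa_0+\kappa_1\equiv0$, this puts $K_1$ in $\mathcal S$, a contradiction.

*Case 2: $\bar D_1=0$.* Then $\bar\rho_0$ is a constant $b$, and $\bar\rho_1=b/K_0\notin\mathcal S$, so $\bar L_1=\bar M_1=0$. The function $E=\bar\rho_2=b/(K_0K_1)$ is entire, zero-free and in $\mathcal S$, and
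$$
\bar L_2=\frac{1-K_2/E}{\ell},\qquad \bar M_2=\frac{E-K_2}{\ell},\qquad \kappa_0=\bar L_2-\bar M_2 . \tag{4.6}
$$
The quotient
$$
r=\frac{D_0}{D_1}=\frac{\rho_0-1}{(\rho_1-1)u_0}
$$
is finite at the chosen place.

Differentiate (4.3) and divide by $D_1$. By (3.3), $D_0'/D_1$ vanishes at the place, and the left side has the value
$$\bar L_2+\bar M_2-2\kappa_0c(\bar\rho_1).$$
On the right, let $\Psi^*(X)$ be obtained by differentiating the coefficients of $\Psi(X)$. Since $b$ is constant, $\Psi^*/\Psi$ has no pole at $X=b$. The right side is
$$
(2-r)\frac{\Psi^*(\rho_0)}{\Psi(\rho_0)}+(1-r)\rho_0\frac{\partial\Psi}{\partial X}(\rho_0),
$$
and its value lies in $\mathcal S+\mathcal S\bar r$. It follows that $\bar r=a_1+a_2c(\bar\rho_1)$, with $a_1,a_2\in\mathcal S$ and $a_2\neq0$.

Hence $b\ne1$, $u_0$ is finite, and $1/\bar u_0=a_3+a_4/K_0$ with $a_3,a_4\in\mathcal S$. But (3.1) gives $\bar u_0'/\bar u_0=\bar L_2\in\mathcal S$. So (2.2), applied to the curve $\mathcal S(K_0)$, shows that $a_3a_4=0$. Thus $\bar u_0$ or $\bar v_0$ lies in $\mathcal S$, and
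$$
\bar L_2\equiv0\quad\text{or}\quad\bar M_2\equiv0. \tag{4.7}
$$

Now $\mathcal S=[E]$, by (4.6) and the definition of $E$. If $E$ is constant then so is $\ell$, because $\kappa_0$ is entire and non-zero. Then $\bar L_2$ and $\bar M_2$ are non-zero constants, while $\mathcal S$ consists of algebraic functions. This contradicts (4.7).

If $E$ is non-constant then $E\notin\mathcal E=[E'/E]$, by Lemma 2.1. For each non-zero $y\in\mathcal S$, the field $\mathcal E(E,y)$ is a curve over $\mathcal E$, and $y'/y$ is finite at the zeros and poles of $E$, by (2.2). By (4.6), neither $\bar L_2$ nor $\bar M_2$ has this property. This again contradicts (4.7). $\Box$

## 5. Intermediate steps for Theorem 1.2: the invariant places

Let $\mathcal E\supseteq\mathcal S$ be a base field. Let $w\notin\mathcal E$ be a zero-free entire function such that
$$
\omega=w'/w\in\mathcal S,\qquad K_jw^{-n_j}\in\mathcal E,\quad n_j\in\mathbb Z\quad(j=0,1,2). \tag{5.1}
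$$
By Proposition 4.1, $\mathcal E(w,\rho_0,D_0,D_1)$ is a curve over $\mathcal E$. Its invariant places are the zeros and poles of $w$. At each of these normalise the valuation so that $\nu(w)=\varepsilon=\pm1$. Congruences now refer to $\mathcal E$.

**Lemma 5.1.** *At an invariant place, either $\nu(L_0)=\dots=\nu(L_3)\le0$, or exactly one of these four numbers, say $p=\nu(L_i)$, is non-zero. In the latter case $p>0$, and there is a polynomial $P$ of degree $i$ such that*
$$
\bar L_j=P^{(j+1)}/P^{(j)}\quad(j\le i),\qquad \bar L_j\equiv\varepsilon p\omega\quad(i<j\le3).
$$
*The same holds for the $M_j$.*

*Proof.* By (3.1) and Lemma 2.2, $L_{j+1}-L_j$ is finite, and its value is congruent to $\varepsilon\nu(L_j)\omega$. So if one $L_j$ is infinite, all have the same valuation.

Suppose that all are finite and that $i\le3$ is the least index with $\bar L_i=0$. For $j>i$, the value $\bar L_j$ is congruent to a non-zero rational multiple of $\omega$. Hence $\bar L_j\neq0$, and so $\bar L_j\equiv\varepsilon p\omega$. For $j<i$, integrate $\bar h_j'=1-\bar L_{j+1}\bar h_j$ successively, starting from $\bar L_i=0$. $\Box$

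Let $e_0,\dots,e_3$ be the images of the standard basis vectors in $\mathbb Q^4/\mathbb Q(1,1,1,1)$. In this space put
$$
\mathbf n=(0,\,-n_0,\,-n_0-n_1,\,-n_0-n_1-n_2).
$$
Since $\rho_j=K_j\rho_{j+1}$, Lemma 5.1 shows that at each invariant place
$$
\varepsilon\mathbf n=(\nu(\rho_0),\dots,\nu(\rho_3))=qe_l-pe_i,\qquad p,q\ge0. \tag{5.2}
$$
Here $p=\nu(L_i)$ if some $L_i$ with $i\le3$ vanishes, and $p=0$ otherwise. The number $q$ is defined in the same way from the $M_j$.

**Lemma 5.2.** *There is a zero-free entire function $w\notin\mathcal S$ for which (5.1) holds with $\mathcal E=\mathcal S$.*

*Proof.* Let $V\ne0$ be the rational span of the classes of $\kappa_0,\kappa_1,\kappa_2$ with respect to $\mathcal S$. Take a non-zero linear form $\varphi$ on $V$, scaled so that the $n_j=\varphi(\kappa_j)$ are integers. Among the products of rational powers of the $K_j$, choose $w$ with $\varphi(w'/w)=1$. Let $\mathcal E$ be the base field generated by $\mathcal S$ and those products whose logarithmic derivatives are annihilated by $\varphi$. Then (5.1) holds, and $w\notin\mathcal E$ by Kolchin's theorem.

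The map $\varphi\mapsto\mathbf n$ is linear and injective. By (5.2), its image is covered by the six planes spanned by pairs $e_i,e_l$. If $\dim V\ge2$ the image is therefore one of these planes, and contains $e_i+e_l$ with $i\ne l$.

But when the four coordinates of a vector of the form (5.2) are arranged in order of size, the middle two are equal. This fails for $e_i+e_l$. Hence $\dim V=1$ and $\mathcal E=\mathcal S$. $\Box$

From now on fix this $w$, and take $\mathcal E=\mathcal S$. Then $\mathbf n\neq0$.

**Lemma 5.3.** *(a) If $\omega$ is constant then so are all the $\kappa_j$.*

*(b) Let finitely many non-zero elements $y$ of $\mathcal S$ be given, regarded as functions on a common finite branched covering of the plane. Then there is a sequence of points along which $z\to\infty$, each $y'/y$ is $o(\omega)$, and $\omega\to\infty$ unless $\omega$ is constant.*

*(c) Let $X,Y\in\mathcal S$ be congruent to non-zero rational multiples of $\omega$. If*
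$$K=\frac{1+X'/X^2}{1+Y'/Y^2}$$
*is entire and zero-free, then $K=1$.*

*Proof.* Suppose first that the $\kappa_j$ are polynomials. Then $\omega$ is a non-zero polynomial, and $\mathcal S$ consists of algebraic functions, for which $y'/y=O(1/z)$. Zero-free entire elements of $\mathcal S$, such as $K_jw^{-n_j}$ and $K$, are constant. Since $K\to1$, all three assertions follow.

Otherwise put $T(r)=\sum T(r,\kappa_j)$, so that $\log r=o(T(r))$. By (2.1) and the lemma of the logarithmic derivative for algebroid functions [13], each non-zero $y\in\mathcal S$ satisfies $m(r,y'/y)=o(T(r))$ outside a set of finite measure. The entire functions $\kappa_j-n_j\omega$ have this form. Hence $T(r)=O(m(r,\omega))$ outside such a set, and $\omega$ is transcendental. This proves (a).

If $\kappa=K'/K$ is not the zero function, then in the same way $m(r,1/\kappa)\le T(r,\kappa)+O(1)=o(T(r))$. Consider
$$
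\log^+|\omega|-4\sum\log^+|y'/y|-4\log^+|1/\kappa|,
$$
where the sum is over all branches of the given $y$, and the last term is included only in (c), when $\kappa\ne0$. Its mean over $|z|=r$ tends to infinity along a sequence of radii. So there is a sequence of points along which $z,\omega\to\infty$ and $|y'/y|\le|\omega|^{1/4}$, with $|\kappa|\ge|\omega|^{-1/4}$ if the last term is included. This proves (b).

For (c), include among the $y$ the elements $X$, $Y$ and those occurring in their congruences. Then $K-1=O(|\omega|^{-3/4})$. If $K$ is non-constant, include $K-1$ as well; this gives $\kappa=O(|\omega|^{-1/2})$, a contradiction. So $K$ is constant, and equals $1$. $\Box$

**Lemma 5.4.** *The vector $\mathbf n$ is a multiple of a single $e_i$.*

*Proof.* Otherwise (5.2) holds at a zero of $w$ with $p,q>0$ and $i\ne l$. Such a representation is unique. Hence $\nu(L_i)=p$ and $\nu(M_l)=q$ at every zero of $w$, while $\nu(M_i)=p$ and $\nu(L_l)=q$ at every pole of $w$. Replacing $w$ by $1/w$ if necessary, assume that $i<l$. Let $j<j'$ be the remaining two indices. Then $H=\rho_j/\rho_{j'}=K_j\cdots K_{j'-1}$ belongs to $\mathcal S$.

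Fix one zero and one pole of $w$, and apply Lemma 5.3(b) to the congruences of Lemma 5.1 at these two places. Along the resulting sequence, the values at the zero of $w$ satisfy
$$
\bar L_s\sim\begin{cases}(i-s)/z,&s<i,\\ p\omega,&s>i,\end{cases}
\qquad
\bar M_s\sim\begin{cases}(l-s)/z,&s<l,\\ q\omega,&s>l.\end{cases} \tag{5.3}
$$
The values at the pole satisfy the same formulas with $L$ and $M$ interchanged and $\omega$ replaced by $-\omega$. Since $H\in\mathcal S$ is its own value at both places, this gives $|H|\sim1/|H|$, so that $|H|\to1$.

On the other hand, (5.3) gives the following limits.
$$
\begin{array}{c|cccccc}
(i,l)&(0,1)&(0,2)&(0,3)&(1,2)&(1,3)&(2,3)\\ \hline
\lim H&1&0&2&2p/q&\infty&3/4
\end{array}
$$
Only two cases remain.

Suppose that $(i,l)=(1,2)$ and $q=2p$. Then $n_0=p$ and $n_1=-3p$. Since $K_0\notin\mathcal S$, at least one of $L_0,M_0$ is not in $\mathcal S$. It therefore has a zero, which must be transverse. Now (3.8) gives $2n_0+(\mu-1)^2n_1=0$. So $(\mu-1)^2=2/3$, which is impossible for rational $\mu$.

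Suppose that $(i,l)=(0,1)$, and work at a zero of $w$. Then $K_2=\bar u_2/\bar v_2$, so Lemma 5.3(c), with $X=\bar L_2$ and $Y=\bar M_2$, gives $K_2=1$. Therefore
$$
1/\bar L_2-1/\bar M_2=\ell_2 \tag{5.4}
$$
is a non-zero constant. By (5.3), $\omega$ cannot tend to infinity. So $\omega$ and the $\kappa_j$ are constant, and $\mathcal S$ consists of algebraic functions.

Each of $\bar L_1,\bar L_2,\bar M_2$ now differs from a non-zero constant by $O(1/z)$, and so has logarithmic derivative $O(z^{-2})$. Also $\bar L_0=\bar M_1=0$ and $\bar M_0=1/z+O(z^{-2})$. Hence (3.1) and (3.2) give
$$
-\kappa_0=\bar M_2+\bar L_2+1/z+O(z^{-2}),\qquad \kappa_1=\bar M_2+O(z^{-2}).
$$
By the second equation and (5.4), both $\bar M_2$ and $\bar L_2$ are constant up to $O(z^{-2})$. This contradicts the first equation. $\Box$

**Lemma 5.5.** *The functions $K_1$, $K_2$, $L_1$ and $M_1$ lie in $\mathcal S$, and $n_0\ne0$.*

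*Proof.* Write $\mathbf n=me_i$, with $m\ne0$. Then $n_i=m$ and $n_{i-1}=-m$ whenever these are defined, and the other $n_j$ are $0$. By (5.2), all zeros of $L_j$ and $M_j$ are transverse if $j\le3$ and $j\ne i$.

Suppose that $i$ is $1$ or $2$, and put $j=i-1$. Since $K_j\notin\mathcal S$, one of $L_j,M_j$ has a zero. Then (3.8) gives $(\mu-1)^2=2$, which is impossible.

Suppose that $i=3$. Then $K_2\notin\mathcal S$, so for each $j\in\{0,1\}$ one of $L_j,M_j$ has a zero. For $j=1$, (3.8) forces $\mu=1$ and $\kappa_1=0$. For $j=0$ it then gives $\kappa_0=0$, contradicting (3.7).

Hence $i=0$, so that $K_1,K_2\in\mathcal S$ and $n_0\neq0$. If $L_1$ or $M_1$ is not in $\mathcal S$, it has a transverse zero. By Lemma 3.2, either $\mu=1$ or $K_2=1$, and in both cases (3.8) gives $\kappa_1=0$. But then $h_1,k_1\in\mathcal S$, by Lemma 3.1 if $K_2$ is constant and by Lemma 3.3 if it is not. $\Box$

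## 6. Proof of Theorem 1.2

Under the assumptions made in Section 3, it remains to show that (iv) holds.

By Lemma 5.5 and (3.2), $\rho_1$ and all the $D_j$ lie in $\mathcal S$, whereas $\rho_0=K_0\rho_1$ does not. So (3.3), with $j=0$, forces $D_1=2D_0$. This says that $g'/g^2$ is a constant multiple of $f'/f^2$. Since $f/g$ is non-constant, multiplying $f$ and $g$ by constants gives $1/g=1/f+1$. Thus
$$
f=E-1,\qquad g=1-1/E,\qquad \rho_0=1/E,
$$
where $E$ is meromorphic and $E\notin\mathcal S$.

Put $X=E'/E=-D_0\in\mathcal S$. Then $X\equiv-\kappa_0\equiv-n_0\omega$, and
$$
L_1=X+X'/X,\qquad M_1=-X+X'/X .
$$
Lemma 5.3(c), applied to $L_1$ and $M_1$, gives $K_1=1$, so that $u_1=v_1$.

Because $g$ is a Möbius transformation of $f$, their Schwarzian derivatives agree:
$$
L_1^2(u_1-3/2)=M_1^2(v_1-3/2).
$$
These do not vanish identically, since $f\notin\mathcal S$. Hence $L_1^2=M_1^2$, which gives $X'=0$. Therefore $E=e^{az+b}$ with $a\ne0$, and (iv) holds. $\Box$

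## 7. Proof of Theorem 1.3

Apply Theorem 1.2 with $g=\widetilde f$. Cases (i) and (ii) give the first three forms. In case (iii) the unique zeros of $f$ and $f'$ are real, so the change of variable is real and $f$ is not strictly non-real.

In cases (iv) and (v) there is a non-constant $E=e^\gamma$ with $\widetilde E-1=C(1/E-1)$. Comparison of omitted values gives $C=1$. So the real entire function $\gamma+\widetilde\gamma$ takes its values in $2\pi i\mathbb Z$, and must vanish. Thus $\gamma=i\phi$ with $\phi$ real, which gives the last two forms.

Finally, suppose that $f=1/(E-1)$, where $E=e^{i\phi}$, and that $f'''$ has only real zeros. The argument here follows [10, Lemma 3.4]. Since $f$ and $f'''$ have no non-real zeros, the Tsuji characteristics of $f'/f$ and $g'/g$ in the upper half-plane are $O(\log r)$ [10, Lemma 2.2]. The same is then true of $E=(f'/f)/(g'/g)$ and of $\widetilde E=1/E$.

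For an entire function these two estimates imply that $T(r,E)=O(r\log r)$, by a result of Levin and Ostrovskii [10, Lemma 2.3]. So $\phi$ is linear. But then $f'''$ vanishes wherever $E^2+4E+1=0$, and these points are non-real because $|E|\ne1$ there. This contradiction completes the proof. $\Box$

## References

1. K. F. Barth, D. A. Brannan and W. K. Hayman, Research problems in complex analysis, *Bull. London Math. Soc.* 16 (1984), 490–517.
2. G. Frank, X. Hua and R. Vaillancourt, Meromorphic functions sharing the same zeros and poles, *Canad. J. Math.* 56 (2004), 1190–1227; announced in *C. R. Acad. Sci. Paris, Ser. I* 338 (2004), 763–768.
3. W. K. Hayman, *Meromorphic functions*, Clarendon Press, Oxford, 1964.
4. S. Hellerstein, L.-C. Shen and J. Williamson, Reality of the zeros of an entire function and its derivatives, *Trans. Amer. Math. Soc.* 275 (1983), 319–331.
5. A. Hinkkanen, Reality of zeros of derivatives of meromorphic functions, *Ann. Acad. Sci. Fenn. Math.* 22 (1997), 21–38.
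6. I. Kaplansky, *An introduction to differential algebra*, Hermann, Paris, 1957.
7. L. Köhler, Meromorphic functions sharing zeros and poles and also some of their derivatives sharing zeros, *Complex Variables* 11 (1989), 39–48.
8. E. R. Kolchin, Algebraic groups and algebraic dependence, *Amer. J. Math.* 90 (1968), 1151–1164.
9. J. K. Langley, Proof of a conjecture of Hayman concerning $f$ and $f''$, *J. London Math. Soc.* 48 (1993), 500–514.
10. J. K. Langley, Zeros of derivatives of strictly non-real meromorphic functions, arXiv:1801.00927.
11. M. Matsuda, *First order algebraic differential equations*, Lecture Notes in Math. 804, Springer, 1980.
12. K. Tohge, On a problem of Hinkkanen about Hadamard products, *Kodai Math. J.* 13 (1990), 101–120.
13. G. Valiron, Sur la dérivée des fonctions algébroïdes, *Bull. Soc. Math. France* 59 (1931), 17–39.
14. L.-Z. Yang, Meromorphic functions and also their first two derivatives have the same zeros, *Ann. Acad. Sci. Fenn. Math.* 30 (2005), 205–218.
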